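\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,cite,hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sop}{\mathrm{sop}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\EZig}{{\mathsf Z}}
\newcommand{\HZig}{{\hat{\mathsf Z}}}
\newcommand{\HS}{\hat S}
\newcommand{\za}{{\mathsf a}}
\newcommand{\zb}{{\mathsf b}}
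\newcommand{\zc}{{\mathsf c}}
\newcommand{\ze}{{\mathsf e}}
\newcommand{\zt}{{\mathsf t}}
\newcommand{\zB}{{\mathsf B}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\scrT}{{\mathscr T}}

\begin{document}

\title[Ringel duality via truncation]{{\bf Ringel Duality for Extended Zigzag Schur Algebras via Truncation}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kleshchev and Weinschelbaum proved that the extended zigzag Schur algebra $T^{\mathsf Z}(n,d)$ is Ringel self-dual for $d\leq n$. We give a short proof of their theorem by finding the tilting bimodule inside the extended zigzag Schur algebra with one more vertex.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a field and let $\EZig$ be the extended zigzag algebra with vertices $0,1,\dots,\ell$, where $\ell\geq 1$. The {\em extended zigzag Schur algebra} $T^\EZig(n,d)$ is an $\F$-superalgebra introduced by Kleshchev and Muth \cite{KM2}. In \cite{KM3} they show that it is quasi-hereditary for $d\leq n$, and conjecture that it then describes RoCK blocks of Schur algebras up to Morita equivalence. The analogous description for symmetric groups was proposed by Turner \cite{T} and established by Evseev and Kleshchev \cite{EK}.

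By a theorem of Donkin \cite{DonkinTilt}, the classical Schur algebra $S(m,r)$ is Ringel self-dual for $r\leq m$. Kleshchev and Weinschelbaum \cite{KW2} supported the conjecture by proving the corresponding result for $T^\EZig(n,d)$:

\vspace{2mm}
\noindent
{\bf Main Theorem.}
{\em
For every field $\F$, every $\ell\geq 1$ and all $d\leq n$, the superalgebra $T^\EZig(n,d)$ is isomorphic to a Ringel dual of itself.
}
\vspace{2mm}

The proof in \cite{KW2} develops a theory of modified divided powers of modules in order to construct a bimodule $\scrT$. To see that $\scrT$ is tilting, it uses the main theorem of \cite{KW1}, that tensor products of standard modules have standard filtrations. It then computes the multiplicities of standard modules in $\scrT$, using the Littlewood--Richardson rule and a bijection of colored tableaux, and identifies the endomorphism algebra by its dimension.

The proof given here needs none of these steps. Let $\HS$ be the extended zigzag Schur algebra with vertices $0,1,\dots,\ell+1$. Let $e,f\in\HS$ be the idempotents which delete the first and the last vertex, respectively. Then $T^\EZig(n,d)$ occurs twice: it is isomorphic to $e\HS e$ by a shift of the vertices, and it is a quotient of $f\HS f$ by a reflection. We take
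$$
\scrT:=e\HS f.
$$
A trace form shows that the projective module $\HS f$ is also injective, hence tilting. It follows formally that $\scrT$ is tilting over $e\HS e$ and that all its endomorphisms come from $f\HS f$. Computing one coefficient of one product shows that $f\HS f$ acts on $\scrT$ precisely through its quotient $T^\EZig(n,d)$. Fullness of $\scrT$ is then automatic. Apart from the definition of $T^\EZig(n,d)$, the only fact about these algebras that we quote is their quasi-heredity, which is already needed to state the theorem.

The idea of truncating, shifting and reflecting comes from Miemietz and Turner \cite[\S3]{MT}. They prove Ringel self-duality for certain subquotients of infinite dimensional symmetric quasi-hereditary algebras, with an off-diagonal corner as the tilting bimodule. Their examples include $\EZig$ itself. Earlier, Turner \cite[Chapter X]{T} had shown that his doubles $\mathcal D_{A_\infty}(n,d)$ are quasi-hereditary and Ringel self-dual for $d\leq n$. We do not use these results. Our trace form is the one used in \cite{KM2} to symmetrize generalized Schur algebras, and a similar form appears in \cite[\S3.2]{KW2}. The contribution of this paper is the observation that truncation from $\HS$, together with a direct computation of an annihilator, gives the whole theorem.

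Section~\ref{SPrelim} collects general facts on quasi-hereditary algebras, and Section~\ref{SZig} recalls the definition of $T^\EZig(n,d)$. The proof is in Section~\ref{SRingel}: we show that $\scrT$ is tilting in \S\ref{SSTilt} and determine its endomorphisms in \S\ref{SSSelf}.

\section{Preliminaries}\label{SPrelim}

\subsection{General notation}
We write $[n]:=\{1,\dots,n\}$. For words $\bx=x_1\cdots x_d$ and $\by=y_1\cdots y_d$, the notation $\bx\sim\by$ means that $\by$ is a rearrangement of $\bx$. The field $\F$ is arbitrary, and all algebras and modules over $\F$ are finite dimensional.

\subsection{Superalgebras and supermodules}\label{SSSuper}
Our conventions agree with those of \cite{KW2}. The parity of a homogeneous element $v$ is $|v|$. Idempotents are always even, while isomorphisms of supermodules may be odd.

Let $A$ be an $\F$-superalgebra and $V,W$ be $A$-supermodules. The space $\Hom_A(V,W)$ is spanned by the homogeneous maps $\varphi$ with $\varphi(av)=(-1)^{|\varphi||a|}a\varphi(v)$. The rule $v\cdot\varphi:=(-1)^{|v||\varphi|}\varphi(v)$ identifies it with the space of $A$-linear maps between the underlying ungraded modules. It also identifies the opposite superalgebra $\End_A(V)^\sop$ with the algebra of $A$-linear endomorphisms of $V$ written on the right. We make these identifications throughout. In particular, for an idempotent $f\in A$, right multiplication gives
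\begin{equation}\label{EEndProj}
fAf\cong\End_A(Af)^\sop.
\end{equation}

If $U$ is a right $A$-supermodule, then $U^*$ is a left $A$-supermodule with $(a\varphi)(u)=(-1)^{|a|(|\varphi|+|u|)}\varphi(ua)$. An even perfect pairing $U\times V\to\F$ with $(ua,v)=(u,av)$ yields an isomorphism $V\cong U^*$, which sends $v$ to the map $u\mapsto(-1)^{|u||v|}(u,v)$.

\subsection{Based quasi-hereditary algebras}\label{SSQH}
Let $A$ be a based quasi-hereditary $\F$-superalgebra in the sense of \cite{KM1}, with poset $\La$ and standard idempotents $\{e_\la\mid\la\in\La\}$. Put $A^{>\la}:=\sum_{\mu>\la}Ae_\mu A$. The standard, right standard and costandard modules are
$$
\De(\la):=Ae_\la/A^{>\la}e_\la,\qquad
\De^\op(\la):=e_\la A/e_\la A^{>\la},\qquad
\nabla(\la):=\De^\op(\la)^*.
$$
A supermodule is {\em tilting} if it has both a filtration by standard modules and a filtration by costandard modules. We use the following basic facts.
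\begin{enumerate}
\item[(Q1)] $A=\sum_{\la\in\La}Ae_\la A$, and $e_\mu\De(\la)=e_\mu\nabla(\la)=0$ unless $\mu\leq\la$.
\item[(Q2)] The bimodule $A$ has a filtration with factors $\De(\la)\otimes\De^\op(\la)$. Hence, for any idempotent $f$, the supermodule $Af$ has a standard filtration and $(fA)^*$ has a costandard filtration.
\item[(Q3)] $\dim\Hom_A(\De(\la),\nabla(\mu))=\delta_{\la,\mu}$ and $\Ext^1_A(\De(\la),\nabla(\mu))=0$.
\item[(Q4)] Up to isomorphism, there are exactly $|\La|$ irreducible supermodules and exactly $|\La|$ indecomposable tilting supermodules. Direct summands of tilting supermodules are tilting.
\end{enumerate}
See \cite[\S2]{KM1} for (Q1), (Q2) and the irreducible supermodules, \cite[Proposition A2.2]{DonkinQS} for (Q3), and \cite{Ringel} or \cite[\S A4]{DonkinQS} for tilting theory.

A tilting supermodule $V$ is {\em full} if it has $|\La|$ pairwise non-isomorphic indecomposable summands. In that case $\End_A(V)^\sop$ is a {\em Ringel dual} of $A$. For any $V$, the isomorphism classes of indecomposable summands correspond to those of indecomposable projective, hence of irreducible, $\End_A(V)^\sop$-supermodules. Therefore:
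\begin{enumerate}
\item[(Q5)] A tilting supermodule $V$ with $\End_A(V)^\sop\cong A$ is full.
\end{enumerate}

A subset $\Om\subseteq\La$ is an {\em upper set} if $\mu\geq\la\in\Om$ implies $\mu\in\Om$. The next lemma is well known, cf.\ \cite[\S\S A3, A4]{DonkinQS}, but we include its proof.

\begin{Lemma}\label{LTrunc}
Let $\Om\subseteq\La$ be an upper set and $e\in A$ be an idempotent. Suppose that $eAe$ is based quasi-hereditary with poset $\Om$ and standard idempotents $\{e_\la\mid\la\in\Om\}$. If $V$ is a tilting $A$-supermodule, then $eV$ is a tilting $eAe$-supermodule, and the restriction map $\End_A(V)\to\End_{eAe}(eV)$ is surjective.
\end{Lemma}

\begin{proof}
If $\la\in\Om$, then $e_\mu\in eAe$ for all $\mu\geq\la$, so $eA^{>\la}e=(eAe)^{>\la}$. Hence $e\De(\la)$ and $e\nabla(\la)$ are the standard and costandard $eAe$-modules labeled by $\la$. If $\la\notin\Om$, then $e\De(\la)=e\nabla(\la)=0$. Indeed, $e$ lies in $\sum_{\mu\in\Om}Ae_\mu A$ by (Q1) for $eAe$, and this ideal kills $\De(\la)$ and $\nabla(\la)$ by (Q1) for $A$. Since multiplication by $e$ is an exact functor, $eV$ is tilting.

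We claim that $\Hom_A(X,Y)\to\Hom_{eAe}(eX,eY)$ is surjective whenever $X$ has a standard filtration and $Y$ has a costandard filtration. By (Q3) for $A$ and for $eAe$, both sides are exact in each variable on such modules. So by induction on the lengths of the filtrations we may take $X=\De(\la)$ and $Y=\nabla(\mu)$. The target is then zero unless $\la=\mu\in\Om$. In that case both sides are one-dimensional, and the map is injective because $e\De(\la)$ generates $\De(\la)$.
\end{proof}

\section{The extended zigzag Schur algebra}\label{SZig}

Fix integers $\ell,n\geq1$ and $0\leq d\leq n$, and put $I:=\{0,1,\dots,\ell\}$.

\subsection{The extended zigzag algebra}
The superalgebra $\EZig=\EZig_\ell$ is the free $\Z$-module with basis
$$
\zB:=\{\ze_i\mid i\in I\}\sqcup\{\za_{i,j}\mid i,j\in I,\ |i-j|=1\}\sqcup\{\zc_i\mid 0\leq i<\ell\}.
$$
The $\za_{i,j}$ are odd and the other basis elements are even. The $\ze_i$ are orthogonal idempotents with sum $1$, and
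$$
\za_{i,j}=\ze_i\za_{i,j}\ze_j,\qquad \zc_i=\ze_i\zc_i\ze_i,\qquad \za_{i,j}\za_{j,i}=\zc_i\quad\text{for }i<\ell.
$$
All other products of two basis elements of type $\za$ or $\zc$ are zero.

\subsection{\boldmath The algebra $T^\EZig(n,d)$}
For $\zb\in\zB$ and $r,s\in[n]$, let $\xi^\zb_{r,s}\in M_n(\EZig)$ be the matrix with entry $\zb$ in position $(r,s)$ and zeros elsewhere. We call it a {\em letter} of {\em color} $\zb$. Its {\em label} is the pair $(i,r)$, where $\ze_i\zb=\zb$. The letters form a basis of $M_n(\EZig)$, and the multiplication table of $\EZig$ gives:
\begin{enumerate}
\item[(L)] A product $yx$ of letters is either zero or a letter with the same label as $y$. If $x,x',y$ are letters and $yx=yx'\neq0$, then $x=x'$.
\end{enumerate}

For a word $\bx=x_1\cdots x_d$ in the letters, put $\bx^\otimes:=x_1\otimes\dots\otimes x_d$. These tensors form a basis of the superalgebra $M_n(\EZig)^{\otimes d}$, in which
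$$
\by^\otimes\bx^\otimes=\pm\, y_1x_1\otimes\dots\otimes y_dx_d.
$$
The symmetric group $\Si_d$ acts on $M_n(\EZig)^{\otimes d}$ by superalgebra automorphisms $u\mapsto u^\si$. It permutes the tensor factors, with a sign for each pair of odd factors whose order is reversed.

Call a word $\bx$ {\em admissible} if no odd letter occurs in it twice. Let $[\bx]^!_\fa$ (resp.\ $[\bx]^!_\fc$) be the product of the factorials of the multiplicities in $\bx$ of the letters whose color is of the form $\ze_i$ (resp.\ $\zc_i$). The stabilizer of an admissible word $\bx$ has order $[\bx]^!_\fa[\bx]^!_\fc$ and fixes $\bx^\otimes$. For such a word we set
\begin{equation}\label{EEta}
\eta^\bx:=\frac{1}{[\bx]^!_\fa}\sum_{\si\in\Si_d}(\bx^\otimes)^\si
=[\bx]^!_\fc\sum_{\bx'\sim\bx}\pm(\bx')^\otimes.
\end{equation}
Rearranging $\bx$ changes $\eta^\bx$ at most by a sign. The $\Z$-span $T^\EZig(n,d)_\Z$ of these elements is a unital subsuperalgebra of $M_n(\EZig)^{\otimes d}$ by \cite[Proposition 3.12]{KM2}, and by definition
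$$
T^\EZig(n,d):=\F\otimes_\Z T^\EZig(n,d)_\Z.
$$
Both algebras have basis $\{\eta^\bx\}$, where $\bx$ runs over the admissible words up to rearrangement.

\subsection{\boldmath Quasi-hereditary structure on $T^\EZig(n,d)$}
Let $\La^I(n,d)$ be the set of tuples $\bla=(\la^{(0)},\dots,\la^{(\ell)})$ of compositions $\la^{(i)}\in\Z_{\geq0}^n$ with $\sum_i|\la^{(i)}|=d$. Each $\bla$ gives an idempotent $\eta_\bla:=\eta^\bx$, where $\bx$ contains the letter $\xi^{\ze_i}_{r,r}$ exactly $\la^{(i)}_r$ times for all $i$ and $r$.

Let $\La^I_+(n,d)$ consist of those $\bla$ whose components are all partitions. It is ordered as follows: $\bla\leq\bmu$ means that
\begin{equation}\label{EOrder}
\sum_{j\geq i}|\la^{(j)}|\leq\sum_{j\geq i}|\mu^{(j)}|\qquad\text{for all }i\in I,
\end{equation}
and that, if all of these are equalities, then $\mu^{(i)}$ dominates $\la^{(i)}$ for every $i$.

\begin{Theorem}\label{TQH}{\rm \cite[Theorem 6.6]{KM3}}
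For all $\ell\geq1$ and $d\leq n$, the superalgebra $T^{\EZig}(n,d)$ is based quasi-hereditary with poset $\La^I_+(n,d)$ and standard idempotents $\{\eta_\bla\mid\bla\in\La^I_+(n,d)\}$.
\end{Theorem}

\section{Ringel duality}\label{SRingel}

\subsection{Adding a vertex}\label{SSAdd}
Put $\HZig:=\EZig_{\ell+1}$, $\hat I:=\{0,1,\dots,\ell+1\}$, and
$$
S:=T^\EZig(n,d),\qquad \HS:=T^\HZig(n,d),
$$
with integral forms $S_\Z$ and $\HS_\Z$. From now on, letters belong to $M_n(\HZig)$. Regarding elements of $\HZig$ as scalar matrices, define the idempotents
$$
e:=(1-\ze_0)^{\otimes d},\qquad f:=(1-\ze_{\ell+1})^{\otimes d}.
$$
They lie in $\HS_\Z$, being the sums of the $\eta_\bla$ over all $\bla\in\La^{\hat I}(n,d)$ with $\la^{(0)}=0$ and with $\la^{(\ell+1)}=0$, respectively. We have $e\eta^\bx=\eta^\bx$ if all colors in $\bx$ lie in $(1-\ze_0)\HZig$, and $e\eta^\bx=0$ otherwise. The analogous statements hold for $f$ and for right multiplication. So $\HS f$, $f\HS$, $e\HS e$, $f\HS f$ and $e\HS f$ are spanned by the elements $\eta^\bx$ that they contain.

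{\em The shift.} Adding $1$ to all subscripts is an isomorphism from $\EZig$ onto $(1-\ze_0)\HZig(1-\ze_0)$. Applied to all matrix entries and tensor factors, it matches the elements (\ref{EEta}), and so identifies
\begin{equation}\label{EShift}
S=e\HS e.
\end{equation}
Here $\eta_\bla$ becomes $\eta_{(0,\la^{(0)},\dots,\la^{(\ell)})}$, and the poset $\La^I_+(n,d)$ becomes
$$
\Om:=\{\bla\in\La^{\hat I}_+(n,d)\mid\la^{(0)}=0\}.
$$
This is an upper set, by the inequality (\ref{EOrder}) for $i=1$. In view of Theorem~\ref{TQH} for $\ell$ and $\ell+1$, the triple $\HS,\Om,e$ satisfies the hypotheses of Lemma~\ref{LTrunc}.

{\em The reflection.} There is a surjective superalgebra homomorphism from $(1-\ze_{\ell+1})\HZig(1-\ze_{\ell+1})$ to $\EZig$ given by
$$
\ze_i\mapsto\ze_{\ell-i},\qquad
\za_{i,j}\mapsto\za_{\ell-i,\ell-j},\qquad
\zc_i\mapsto\zc_{\ell-i}\ \ (i>0),\qquad
\zc_0\mapsto0.
$$
Applied to all matrix entries and tensor factors, it kills those $\eta^\bx\in f\HS_\Z f$ for which $\bx$ has a letter of color $\zc_0$, and maps the remaining basis elements bijectively onto a basis of $S_\Z$. Extending scalars, we get an isomorphism of superalgebras
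\begin{equation}\label{EReflect}
f\HS f/K\cong S,
\end{equation}
where $K$ is the span of all $\eta^\bx\in f\HS f$ such that $\bx$ has a letter of color $\zc_0$.

\subsection{\boldmath A tilting module for $T^\EZig(n,d)$}\label{SSTilt}

\begin{Lemma}\label{LInj}
The $\HS$-supermodule $\HS f$ is isomorphic to $(f\HS)^*$. In particular, it is tilting.
\end{Lemma}

\begin{proof}
Let $\zt:M_n(\HZig)\to\Z$ be the linear map with value $1$ on the letters $\xi^{\zc_i}_{r,r}$ and $0$ on all other letters. For $0\leq i\leq\ell$, put
$$
\ze_i^*:=\zc_i,\qquad \zc_i^*:=\ze_i,\qquad \za_{i,j}^*:=\za_{j,i}.
$$
Then $(\xi^\zb_{r,s})^*:=\xi^{\zb^*}_{s,r}$ defines a bijection $x\mapsto x^*$ from the letters with color in $(1-\ze_{\ell+1})\HZig$ to the letters with color in $\HZig(1-\ze_{\ell+1})$. It preserves parity, and $\zt(xy)=\delta_{y,x^*}$ for every letter $y$. Applied letter by letter, it gives a bijection $\bx\mapsto\bx^*$ between the admissible words indexing the basis of $f\HS$ and those indexing the basis of $\HS f$. Moreover, $[\bx^*]^!_\fc=[\bx]^!_\fa$.

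The linear form $\zt^{\otimes d}$ on $M_n(\HZig)^{\otimes d}$ is $\Si_d$-invariant, as $\zt$ vanishes on odd letters. Let $\eta^\bx\in f\HS_\Z$ and $\eta^\by\in\HS_\Z f$. Since $\eta^\by$ is also $\Si_d$-invariant, the first formula in (\ref{EEta}) gives
$$
\zt^{\otimes d}(\eta^\bx\eta^\by)=\frac{d!}{[\bx]^!_\fa}\,\zt^{\otimes d}(\bx^\otimes\eta^\by).
$$
By the second formula in (\ref{EEta}), $\zt^{\otimes d}(\bx^\otimes\eta^\by)$ equals $\pm[\bx^*]^!_\fc=\pm[\bx]^!_\fa$ if $\by\sim\bx^*$, and is zero otherwise. Hence
$$
(u,v):=\frac{1}{d!}\,\zt^{\otimes d}(uv)
$$
is an even perfect pairing $f\HS_\Z\times\HS_\Z f\to\Z$. It clearly satisfies $(ua,v)=(u,av)$ for $a\in\HS_\Z$. Extending scalars to $\F$ gives $\HS f\cong(f\HS)^*$, and this supermodule is tilting by (Q2).
\end{proof}

Using (\ref{EShift}), we now define the $(S,f\HS f)$-bisupermodule
$$
\scrT:=e\HS f.
$$

\begin{Proposition}\label{PTilt}
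The $S$-supermodule $\scrT$ is tilting, and right multiplication defines a surjective homomorphism of superalgebras $f\HS f\to\End_S(\scrT)^\sop$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{LInj}, we can apply Lemma~\ref{LTrunc} to $V=\HS f$. Now use (\ref{EEndProj}).
\end{proof}

\subsection{\boldmath Ringel self-duality of $T^\EZig(n,d)$}\label{SSSelf}
It remains to find the kernel of the surjection in Proposition~\ref{PTilt}. This is a question of faithfulness. In \cite{KW2}, faithfulness is deduced from fullness, and a related statement is part of the double centralizer theorem of \cite{KM2}. We argue directly, using the arrow $\za_{1,0}$ to move the letters at vertex $0$ to unused rows at vertex $1$.

\begin{Lemma}\label{LAnn}
The annihilator of $\scrT$ in $f\HS f$ is $K$.
\end{Lemma}

\begin{proof}
Since $(1-\ze_0)\HZig\zc_0=0$, we have $\scrT K=0$.

For the converse, fix an admissible word $\bx$ which has no letter of color $\zc_0$ and satisfies $\eta^\bx\in f\HS f$. We will find admissible words $\by,\bz$ with $\eta^\by\in\scrT$ such that, for all $u\in f\HS f$,
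\begin{equation}\label{ECoeff}
(\text{coefficient of $\eta^\bz$ in $\eta^\by u$})=\pm(\text{coefficient of $\eta^\bx$ in $u$}).
\end{equation}
This suffices: if $\scrT u=0$, then the right hand side vanishes for every such $\bx$, and so $u\in K$.

Let $(i_k,r_k)$ be the label of $x_k$, and put $P:=\{k\in[d]\mid i_k=0\}$. Since $d\leq n$, we can choose distinct numbers $q_k\in[n]$, for $k\in P$, outside the set $\{r_k\mid k\notin P\}$. Define
$$
y_k:=
\begin{cases}
\xi^{\za_{1,0}}_{q_k,r_k}&\text{if }k\in P,\\[1mm]
\xi^{\ze_{i_k}}_{r_k,r_k}&\text{if }k\notin P,
\end{cases}
\qquad\qquad z_k:=y_kx_k.
$$
If $k\notin P$, then $z_k=x_k$. If $k\in P$, then $x_k$ has color $\ze_0$ or $\za_{0,1}$, so $z_k$ is a letter of color $\za_{1,0}$ or $\zc_1$. In this case $y_k$ occurs only once in $\by$, and $z_k$ only once in $\bz$, by the choice of $q_k$. Hence $\by$ and $\bz$ are admissible, and
$$
[\by]^!_\fc=1,\qquad[\bz]^!_\fc=[\bx]^!_\fc.
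$$
The colors in $\by$ are among $\za_{1,0},\ze_1,\dots,\ze_\ell$, so $\eta^\by\in\scrT$. Note also that letters of $\by$ with the same label are equal.

Suppose that $(\by')^\otimes(\bx')^\otimes=\pm\bz^\otimes$ for some $\by'\sim\by$ and some word $\bx'$. Then $y'_kx'_k=z_k=y_kx_k$ for all $k$. By (L), the letters $y_k'$ and $y_k$ have the same label, so $y'_k=y_k$. By (L) again, $x'_k=x_k$. Therefore, for $u\in f\HS_\Z f$, the coefficient of $\bz^\otimes$ in $\eta^\by u$ equals the coefficient of $\bx^\otimes$ in $u$, up to a sign independent of $u$. Dividing by $[\bz]^!_\fc=[\bx]^!_\fc$ and using (\ref{EEta}), we obtain (\ref{ECoeff}) over $\Z$. This is an identity of linear forms on $f\HS_\Z f$, so it also holds over $\F$.
\end{proof}

\begin{Theorem}\label{TMain}
Let $d\leq n$. Then $\scrT$ is a full tilting supermodule over $T^\EZig(n,d)$, and there is an isomorphism of superalgebras
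$$
\End_{T^\EZig(n,d)}(\scrT)^\sop\cong T^\EZig(n,d).
$$
\end{Theorem}

\begin{proof}
By Proposition~\ref{PTilt}, Lemma~\ref{LAnn} and (\ref{EReflect}), the supermodule $\scrT$ is tilting and $\End_S(\scrT)^\sop\cong f\HS f/K\cong S$. It is full by (Q5).
\end{proof}

This proves the Main Theorem. We end with two complements.

\begin{Remark}
As a left $\EZig$-supermodule via the shift, $(1-\ze_0)\HZig(1-\ze_{\ell+1})$ is the direct sum of $\EZig\ze_0,\dots,\EZig\ze_{\ell-1}$ and the odd rank one module spanned by $\za_{1,0}$. This is the tilting module of \cite[\S5.1]{KW2}. Comparing bases, one sees that our $\scrT$ is the left supermodule denoted by the same letter in \cite[\S5.2]{KW2}.
\end{Remark}

\begin{Remark}
Ringel self-duality is sometimes required to match the standard modules as well. Here this is automatic. Let $\tau$ be the ungraded anti-involution of $M_n(\EZig)$ which transposes matrices, swaps $\za_{i,j}$ with $\za_{j,i}$, and fixes all $\ze_i$ and $\zc_i$. The map $x_1\otimes\dots\otimes x_d\mapsto\tau(x_d)\otimes\dots\otimes\tau(x_1)$ induces an ungraded anti-involution of $S$ fixing every $\eta_\bla$, and hence a duality fixing every irreducible module. By \cite[Theorem 2.1.1]{Co}, all quasi-hereditary structures on an algebra with such a duality have the same standard modules.
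\end{Remark}

\end{document}
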